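\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hh}[1]{\hat{\hat{#1}}}

\begin{document}

\title{Master equations for perturbations of all locally rotationally symmetric perfect fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the linearised Einstein equations about any locally rotationally symmetric barotropic perfect fluid to three wave equations and two transport equations for gauge-invariant scalars. No constraints remain, and the metric and fluid perturbations are recovered by differentiation. Reductions of this kind were known for backgrounds with neither vorticity nor twist. Ours also covers the rotating and twisting classes, which include the G\"odel universe and the Bianchi II, VIII and IX models. There the harmonics proposed in the 1+1+2 approach are incomplete, and the two parities mix. We also reduce the special harmonics in which some spin weights are absent. As an application we obtain the exact dispersion relation for coupled gravitational, acoustic and inertial waves in the G\"odel universe.
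\end{abstract}
\maketitle

\section{Introduction}

Perfect fluid spacetimes with local rotational symmetry (LRS) fall into three classes~\cite{SE,vEE}. Class II contains the spherically symmetric solutions. Class I is stationary and rotating, and contains the G\"odel universe. Class III is spatially homogeneous with a twisting preferred direction, and contains the LRS cosmologies of Bianchi types II, VIII and IX. In classes I and III the 2-planes orthogonal to the fluid velocity and the preferred direction, the sheets, do not fit together into surfaces.

Clarkson~\cite{C} gave the 1+1+2 form of the field equations and proposed a three-step scheme for perturbing any LRS spacetime: choose gauge-invariant variables, expand them in harmonics, and find master variables obeying a closed set of wave equations. The last step was left open, with Schwarzschild spacetime~\cite{CB} as the worked example.

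Class II is now well understood. Building on the formalism of Gerlach and Sengupta~\cite{GS}, Gundlach and Mart\'\i n-Garc\'\i a~\cite{GMG} obtained unconstrained evolution equations for any spherical perfect fluid, and there are 1+1+2 treatments of homogeneous and of static backgrounds~\cite{TB,LC}. Outside class II, test Maxwell fields have been decoupled~\cite{BL}, and mode expansions on twisted homogeneous spaces have been developed~\cite{HR,Tan}. Vacuum backgrounds with NUT charge can be treated with Teukolsky's equation~\cite{BCJM,CP}. Very recently Hintz~\cite{H} separated the coupled Einstein--Maxwell perturbations of Kerr--Newman, and this has been extended to Pleba\'nski--Demia\'nski spacetimes~\cite{GO}. These methods rely on the vacuum or electrovacuum field equations. To our knowledge, no master equations have been given for a general rotating or twisting LRS fluid.

Here we complete the scheme of~\cite{C} for barotropic perfect fluids in all three classes at once. We use three existing ideas: the algebraic gauge fixing of~\cite{RW,GS}; the use of the constraints to define the fluid perturbations, as in~\cite{GMG}; and the Kaluza--Klein form of a general metric~\cite{Y}. What makes the extension possible is that, with a suitable potential for the mixed part of the metric, the twist drops out of the trace-free sheet equation.

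Section~\ref{form} sets up the geometry and the harmonics, and Sec.~\ref{eqs} derives the linearised equations. The master equations, the special harmonics and two examples are in Sec.~\ref{pert}.

\section{Formalism}\label{form}

We set $8\pi G=1$ and use the background scalars of~\cite{C}. The fluid velocity $u^a$ has acceleration $\A$, expansion $\theta$, shear $\Sigma$ and vorticity $\Omega$. The preferred direction $n^a$ has sheet expansion $\phi$ and twist $\xi$, and $\E$ is the electric Weyl scalar. A dot and a hat denote derivatives along $u^a$ and $n^a$. We abbreviate
\begin{equation}
\vartheta=\tfrac13\theta+\Sigma,\qquad H=\tfrac13\theta-\tfrac12\Sigma .
\end{equation}
The fluid has $p=p(\mu)$, $c_s^2=dp/d\mu$ and $\mu+p\neq0$. The cosmological constant $\Lambda$ is arbitrary.

Both the background and the perturbed metric can be written as
\begin{equation}\label{metric}
ds^2=\gamma_{AB}\,(dx^A+B^A_idy^i)(dx^B+B^B_jdy^j)+N_{ij}\,dy^idy^j ,
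\end{equation}
where $A,B$ label two Lorentzian directions and $i,j$ two spatial ones. Let $q_{ij}(y)$ be a metric of constant curvature $\kappa$, with area form $\epsilon_{ij}$. We move indices with $\gamma_{AB}$ and $q_{ij}$. The connection and Gaussian curvature of $\gamma_{AB}$ are $\nabla_A$ and $\K$, and $\Box=\nabla^A\nabla_A$. All components refer to the frame $e_A=\partial_A$, $e_i=\partial_i-B_i^A\partial_A$. We define $r$, $K^A$, $v_A$ and $J_A$ by
\begin{equation}
\det N=r^4\det q,\qquad [e_i,e_j]=-2\epsilon_{ij}K^Ae_A,\qquad v_A=\nabla_A\ln r,\qquad J_A=r^{-2}K_A .
\end{equation}
On tensors with indices $A,B,\dots$ the derivative along the sheet is $\D_i=\partial_i-\Lie_{B_i}$, and we put
\begin{equation}
L_{iAB}=\tfrac12\D_i\gamma_{AB},\qquad L_i=\gamma^{AB}L_{iAB}.
\end{equation}

By the classification of Stewart and Ellis~\cite{SE}, every LRS perfect fluid with $\mu+p\ne0$ locally has the form~(\ref{metric}) with
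\begin{equation}
\gamma_{AB}=\gamma_{AB}(x),\qquad N_{ij}=r(x)^2q_{ij},\qquad B^A_i=K^A(x)\,C_i(y),\qquad \partial_iC_j-\partial_jC_i=2\epsilon_{ij}.
\end{equation}
Here $K^A$ is a Killing vector of $\gamma_{AB}$ which preserves $r$ and the fluid variables. It vanishes in class II. It is nowhere zero and parallel to $u^A$ in class I, and nowhere zero and parallel to $n^A$ in class III. In 1+1+2 terms,
\begin{equation}
v_A=-Hu_A+\tfrac12\phi\, n_A,\qquad J_A=\xi n_A-\Omega u_A,\qquad \Omega\xi=0,
\end{equation}
and $\dot u_A=\A n_A$, $\dot n_A=\A u_A$, $\hat u_A=\vartheta n_A$, $\hat n_A=\vartheta u_A$. Note that $L_{iAB}$ vanishes in the background.

\subsection{Commutation relations and harmonics}

Let $D_i$ be the background value of $\D_i$, extended to sheet indices with the connection of $q_{ij}$. It commutes with $\nabla_A$, with dots and hats, and with multiplication by background scalars. On fields without sheet indices,
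\begin{equation}\label{comm}
[D_i,D_j]=-2\epsilon_{ij}\Lie_K .
\end{equation}
So if a scalar amplitude $f$ is constant along the sheet, then $\Lie_Kf=0$. The harmonics of~\cite{C} have vanishing dot and hat derivatives, and so are annihilated by $\Lie_K$ too. In classes I and III their products therefore miss every perturbation which varies along $K^A$.

We instead use amplitudes $f(x)$ of \emph{charge} $e$,
\begin{equation}
\Lie_Kf=ief ,
\end{equation}
with $e=0$ in class II. On their coefficient functions $Q(y)$, the operator $D_i$ acts as the covariant derivative of $q_{ij}$ minus $ieC_i$. This is the setting of monopole harmonics~\cite{WY} and Landau levels (cf.~\cite{Tan,CP}).

In an oriented orthonormal frame of $q_{ij}$, write $V_\pm=V_1\pm iV_2$ for the components of spin weight $\pm1$, and similarly for tensors. Then $(\epsilon_i{}^jV_j)_\pm=\mp iV_\pm$. With $\eth=D_+$ and $\bar\eth=D_-$, we have $\bar\eth\eth-\eth\bar\eth=4e+2s\kappa$ on spin weight $s$.

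A harmonic is a \emph{string} of functions $Q_s$, $s_-\le s\le s_+$. The operators $\eth$ and $\bar\eth$ map each member to a non-zero multiple of the next and the previous one, and give zero at the ends. We need only the members with $|s|\le2$. The commutator gives
\begin{equation}
\bar\eth\eth Q_s=-\lambda_sQ_s,\qquad \lambda_s=k^2-2e(2s+1)-\kappa s(s+1),
\end{equation}
for a constant $k^2$, and $D^iD_iQ_0=-k^2Q_0$. We call a string \emph{full} if it contains all five spin weights $|s|\le2$. A scalar eigenfunction generates a full string exactly when
\begin{equation}
\lambda_1\lambda_0\lambda_{-1}\lambda_{-2}=(k^4-4e^2)\left[(k^2-2\kappa)^2-36e^2\right]\ne0 .
\end{equation}
In spherical symmetry this is the condition $\ell\ge2$.

When the $y$-surface is compact and $e$ takes the allowed real values, $\eth$ and $-\bar\eth$ are elliptic and mutually adjoint. The spectral theorem then splits every field into strings. Our results hold for each string separately, and need neither compactness nor real $e$.

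For a full string, any sheet vector can be written uniquely as
\begin{equation}\label{split}
V_i=D_iV+\epsilon_i{}^jD_j\tilde V ,
\end{equation}
since $V_+=\eth(V-i\tilde V)$ and $V_-=\bar\eth(V+i\tilde V)$. Likewise any trace-free symmetric sheet tensor is $D_{\{i}V_{j\}}$ for a unique $V_j$, where braces denote the symmetric trace-free part. From now on the factors $Q_s$ are left implicit.

\section{The equations}\label{eqs}

\subsection{Gauge-invariant variables}

We write $\Delta$ for a first-order variation, and parametrise the metric perturbation by
\begin{equation}
\Delta\gamma_{AB}=h_{AB},\qquad \Delta B^A_i=b^A_i,\qquad \Delta N_{ij}=r^2(2\Phi q_{ij}+t_{ij}),
\end{equation}
with $t_{ij}$ trace-free. The connection in Appendix~\ref{curv} shows that the gauge vector $z^Ae_A+z^ie_i$ acts by
\begin{align}
h_{AB}&\to h_{AB}+2\nabla_{(A}z_{B)}, &
b_{iA}&\to b_{iA}+D_iz_A+r^2\nabla_Az_i-2K_A\epsilon_i{}^jz_j,\nonumber\\
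\Phi&\to\Phi+v_Az^A+\tfrac12D^iz_i, &
t_{ij}&\to t_{ij}+2D_{\{i}z_{j\}}.\label{gauge}
\end{align}
For a full string, exactly one $z_i$ removes $t_{ij}$. By Eq.~(\ref{split}), exactly one $z_A$ then achieves
\begin{equation}\label{rw}
t_{ij}=0,\qquad b^A_i=\epsilon_i{}^jD_jw^A .
\end{equation}
No differential equation has been solved and no gauge freedom is left. The values of $h_{AB}$, $\Phi$ and $w^A$ in this gauge are therefore gauge invariants.

\subsection{Linearised field equations}

For $t_{ij}=0$, the Ricci tensor of~(\ref{metric}) is, to first order (Appendix~\ref{curv}),
\begin{align}
R_{AB}&=\K\gamma_{AB}-2\nabla_Av_B-2v_Av_B+2J_AJ_B-r^{-2}D^iL_{iAB},\label{RAB}\\
R_{Ai}&=\nabla^BL_{iAB}-\nabla_AL_i+v_AL_i-\D_iv_A+\epsilon_i{}^j\left(\D_jJ_A+J_AL_j\right),\label{RAi}\\
R_{ij}&=PN_{ij}-D_{\{i}L_{j\}},\label{Rij}\\
P&\equiv r^{-2}\left(\kappa-D^i\D_i\ln r-\tfrac12D^iL_i\right)-\nabla^Av_A-2v^Av_A-2J^AJ_A .\label{P}
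\end{align}
The sheet component $u_i$ of the velocity is first order. To this order, then, the field equations are
\begin{equation}\label{efe}
D_{\{i}L_{j\}}=0,\quad R_{Ai}=(\mu+p)u_Au_i,\quad R_{AB}-P\gamma_{AB}=(\mu+p)u_Au_B,\quad P=\tfrac12(\mu-p)+\Lambda .
\end{equation}
The fluid equations follow from these by the Bianchi identity.

For any background tensor $T$ with indices $A,B,\dots$, the perturbed value of $\D_iT$ is $D_i\Delta T-\Lie_{b_i}T$. Also $\Delta K^A=\frac12\epsilon^{ij}D_ib_j^A=\frac12k^2w^A$. Define
\begin{equation}
m_{AB}=2\nabla_{(A}w_{B)},\qquad \nu=v_Aw^A .
\end{equation}
In the gauge~(\ref{rw}) we then have
\begin{gather}
2L_{iAB}=D_ih_{AB}-\epsilon_i{}^jD_jm_{AB},\qquad \D_i\ln r=D_i\Phi-\epsilon_i{}^jD_j\nu,\label{lin}\\
\Delta J_A=h_{AB}J^B-2\Phi J_A+\frac{k^2}{2r^2}w_A .
\end{gather}
The first of Eqs.~(\ref{efe}) is equivalent to $L_i=0$, and so to
\begin{equation}\label{trace}
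h^A{}_A=0,\qquad \nabla_Aw^A=0 .
\end{equation}
These conditions do not involve the twist. Using them, Eq.~(\ref{RAi}) becomes $R_{Ai}=D_iX_A+\epsilon_i{}^jD_jY_A$, where
\begin{equation}\label{XY}
X_A=\tfrac12\nabla^Bh_{AB}-\nabla_A\Phi+\Lie_wJ_A,\qquad
Y_A=-\tfrac12\nabla^Bm_{AB}+\nabla_A\nu+\Delta J_A .
\end{equation}

Next, Eq.~(\ref{comm}) gives $D^i\epsilon_i{}^jD_j=-2ie$ on scalars, and $\Delta\K=\frac12\nabla^A\nabla^Bh_{AB}$ for trace-free $h_{AB}$. Equations~(\ref{RAB}) and~(\ref{P}) therefore give
\begin{align}
F_{AB}&\equiv\Delta(R_{AB}-P\gamma_{AB})=\G_{AB}+(\K-P)h_{AB}+(\Delta\K-\Delta P)\gamma_{AB},\label{F}\\
\G_{AB}&\equiv-2\nabla_A\nabla_B\Phi-4v_{(A}\nabla_{B)}\Phi+v^C\left(2\nabla_{(A}h_{B)C}-\nabla_Ch_{AB}\right)\nonumber\\
&\qquad+4J_{(A}\Delta J_{B)}+r^{-2}\left(\tfrac12k^2h_{AB}-ie\,m_{AB}\right),\\
\Delta P&=-\Box\Phi-4v^A\nabla_A\Phi+\nabla_A(h^{AB}v_B)+2h^{AB}(v_Av_B+J_AJ_B)\nonumber\\
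&\qquad-4J^A\Delta J_A+r^{-2}\left[(k^2-2\kappa)\Phi-2ie\nu\right].\label{DP}
\end{align}

We denote contraction with $u^A$ or $n^A$ by a subscript $u$ or $n$. Normalisation of the velocity fixes $u^A\Delta u_A=\frac12h_{uu}$. The last three of Eqs.~(\ref{efe}) now divide into two groups. The first group gives the fluid perturbations:
\begin{gather}
(\mu+p)\,u_i=-D_iX_u-\epsilon_i{}^jD_jY_u,\qquad (\mu+p)\,n^A\Delta u_A=-F_{un},\nonumber\\
\Delta\mu+\Delta p=F_{uu}+F_{nn}+(\mu+p)h_{uu},\qquad \Delta\mu-\Delta p=2\Delta P .\label{fluid}
\end{gather}
The second group, together with the equation of state, restricts the metric:
\begin{equation}\label{rest}
X_n=0,\qquad Y_n=0,\qquad F_{nn}=0,\qquad \Delta p=c_s^2\Delta\mu .
\end{equation}
Equations~(\ref{trace}), (\ref{fluid}) and~(\ref{rest}) account for every component of the field equations.

\section{Perturbations of LRS spacetimes}\label{pert}

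\subsection{Master variables}

We define five scalars $\chi,\Phi,\beta,\psi,\alpha$ through
\begin{equation}\label{vars}
h_{AB}=\eta\,(u_Au_B+n_An_B)+2\psi\,u_{(A}n_{B)},\qquad \eta\equiv\chi+2\Phi,\qquad w^A=\alpha u^A+\beta n^A ,
\end{equation}
so that $\nu=H\alpha+\frac12\phi\beta$. We also abbreviate
\begin{gather}
\Xi=\xi\,(\hat\beta-\phi\beta+3\Sigma\alpha)+\Omega\,(\hat\alpha-\A\alpha+\vartheta\beta),\qquad
\Upsilon=2\hat\beta-\phi\beta+3\Sigma\alpha,\label{Xi}\\
\Gamma=\dot\A-\hat\vartheta+\tfrac32\phi\Sigma-2\A\vartheta .
\end{gather}
Appendix~\ref{useful} converts $\nabla_Aw^A=0$ and Eqs.~(\ref{rest}) into the following system.

Transport equations:
\begin{align}
\dot\alpha+\vartheta\alpha+\hat\beta+\A\beta&=0,\label{Ma}\\
\dot\psi+2\vartheta\psi+\hat\chi+2\A\eta&=-2\Xi .\label{Mpsi}
\end{align}

Gravitational wave equations:
\begin{multline}\label{Mb}
\ddot\beta-\hh\beta+\vartheta\dot\beta+(\phi-3\A)\hat\beta-3\Sigma\hat\alpha+\Gamma\alpha\\
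+\Big[\frac{k^2}{r^2}+2\xi^2-P-\tfrac12\phi^2-\A^2+\vartheta(2H-\vartheta)\Big]\beta=-2(\xi\chi+\Omega\psi),
\end{multline}
\begin{multline}\label{Mchi}
\ddot\chi-\hh\chi+3\vartheta\dot\chi+(\phi-5\A)\hat\chi+\Big[\frac{k^2-2\kappa}{r^2}+16\xi^2-8\Omega^2\Big]\chi\\
+3\Sigma(4\dot\Phi-\hat\psi)+2\Gamma\psi+2\left[3H\Sigma-3\E-2\A^2+2\Omega^2\right]\eta\\
=4\hat\Xi+2(4\A-\phi)\Xi+\frac{2ie}{r^2}\Upsilon-\frac{4k^2}{r^2}(2\xi\beta+\Omega\alpha).
\end{multline}

Sound wave equation:
\begin{equation}\label{MPhi}
\Delta p=c_s^2\Delta\mu ,
\end{equation}
in which
\begin{align}
\Delta p={}&-2\ddot\Phi-8H\dot\Phi+2\A\hat\Phi-H\dot\chi+\tfrac12\phi\hat\chi+\left(\tfrac32\phi\Sigma-2H\A\right)\psi+\left(p-\Lambda-\tfrac12\phi^2\right)\eta\nonumber\\
&+\Big[\frac{k^2+2\kappa}{2r^2}+2\Omega^2\Big]\chi+\Big[\frac{4\kappa}{r^2}+8\Omega^2-12\xi^2\Big]\Phi+2\phi\,\Xi-\frac{ie}{r^2}\Upsilon+\frac{k^2}{r^2}(3\xi\beta+\Omega\alpha),\label{Dp}\\
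\Delta\mu={}&-2\hh\Phi-2\phi\hat\Phi+2\theta\dot\Phi+H(\dot\chi+2\hat\psi)+\tfrac12\phi\hat\chi+\left[2H\A+\phi(\vartheta+H)\right]\psi\nonumber\\
&+\left[2H(2\vartheta+H)-\mu-\Lambda\right]\eta+\Big[\frac{k^2+2\kappa}{2r^2}-2\xi^2\Big]\chi+\Big[\frac{2k^2}{r^2}-12\Omega^2\Big]\Phi\nonumber\\
&-\frac{ie}{r^2}(\Upsilon+4\nu)-\frac{k^2}{r^2}(\xi\beta+3\Omega\alpha).\label{Dmu}
\end{align}

Our main result is the following.

\emph{On any LRS barotropic perfect fluid background with $\mu+p\neq0$, and for any full string, the solutions of the linearised Einstein equations modulo gauge are in linear one-to-one correspondence with the solutions of charge $e$ of Eqs.~(\ref{Ma})--(\ref{MPhi}).}

To prove this, note that each gauge class has exactly one representative of the form~(\ref{rw}). That representative satisfies Eqs.~(\ref{trace}) and~(\ref{rest}), and hence the five master equations. Conversely, take a solution of the five equations. Define the metric perturbation by Eqs.~(\ref{rw}) and~(\ref{vars}), and the fluid perturbation by Eqs.~(\ref{fluid}). Then Eqs.~(\ref{trace}), (\ref{fluid}) and~(\ref{rest}) all hold, and these are all of the field equations. The two constructions are inverse to each other, which completes the proof.

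Once $n^a$ has been chosen in the perturbed spacetime, every 1+1+2 variable follows from the metric and velocity by differentiation. No quadratures are needed. The system specialises to the three classes as follows.

\begin{enumerate}
\item \emph{Class I.} Here $\theta=\Sigma=\xi=0$, and a dot on an amplitude is multiplication by $-ie/(r^2\Omega)$. The master equations are ordinary differential equations along $n^a$, with $e$ playing the role of the frequency.

\item \emph{Class II.} Here $\Omega=\xi=e=0$. The axial variables $(\alpha,\beta)$ decouple from the polar variables $(\chi,\Phi,\psi)$, and we recover the known reduction~\cite{GS,GMG}.

\item \emph{Class III.} Here $\A=\phi=\Omega=\Gamma=0$, and a hat on an amplitude is multiplication by $ie/(r^2\xi)$. The master equations are ordinary differential equations in proper time, solved for $\dot\alpha,\dot\psi,\ddot\beta,\ddot\chi,\ddot\Phi$. Their coefficients are regular wherever the background is, even when $\Sigma$, $H$ or $\E$ passes through zero. The eight numbers $\chi,\dot\chi,\Phi,\dot\Phi,\beta,\dot\beta,\psi,\alpha$ at one instant are therefore free data, and they determine the perturbation for as long as the background is regular.
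\end{enumerate}

\subsection{The remaining harmonics}\label{special}

When $e\ne0$ there are infinitely many strings that are not full, since the lowest Landau levels occur at every charge. Complex conjugation reverses spin weights, so we may assume $s_+\ge-s_-$. The string consisting of $Q_0$ alone describes perturbations which preserve the symmetry and obey the linearised background equations. We treat all the others.

By Eq.~(\ref{gauge}), the quantity $L_i=\frac12D_ih^A{}_A-\nabla_Ab^A_i$ is unaffected by $z^A$ and transforms as
\begin{equation}\label{resid}
L_\pm\to L_\pm-\left[\nabla^A(r^2\nabla_Az_\pm)\mp2e\,z_\pm\right].
\end{equation}
If $Q_{\pm1}$ and $Q_{\pm2}$ are both present, then $z_\pm$ removes $t_{\pm\pm}$ and the field equations give $L_\pm=0$ as before. If only $Q_{\pm1}$ is present, then $t_{\pm\pm}$ is absent, and we can impose $L_\pm=0$ locally by solving a wave equation for $z_\pm$. The residual gauge freedom then consists of the $z_\pm$ for which the bracket in~(\ref{resid}) vanishes. Thus $t_{ij}=0=L_i$ whenever $s_-\le1$. There are four cases.

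\begin{enumerate}
\item $s_-=-1$. The splitting~(\ref{split}) still holds, so Eqs.~(\ref{Ma})--(\ref{MPhi}) apply unchanged.

\item $s_-=0$. The vector $z^A$ removes $b^A_i$ entirely, and $L_+=0$ says that $h^A{}_A=0$. The only mixed component is $R_{A+}=\eth(X_A-iY_A)$, with $w^A=0$. The master equations are (\ref{Mpsi}), (\ref{Mchi}) and~(\ref{MPhi}), with $\alpha=\beta=0$ and $\Xi$ replaced by $-i(\xi\chi+\Omega\psi)$. This is because Appendix~\ref{useful} uses $\Xi$ only through Eq.~(\ref{Mpsi}) in deriving the other two.

\item $s_-=1$. All scalars vanish, including $\Delta K^A$. With $b^A_+=w^AQ_1$, Eq.~(\ref{RAi}) gives $R_{A+}=(Y_A+iX_A)Q_1$, where $h_{AB}$, $\Phi$ and $\Delta J_A$ are set to zero. The master equations are (\ref{Ma}) and~(\ref{Mb}), with the $k^2$ term deleted from the latter and its right-hand side replaced by $-2i\Xi$.

\item $s_-=2$. The only perturbation is $t_{++}=tQ_2$, which is gauge invariant. By Eq.~(\ref{tt}) it obeys $\nabla^A(r^2\nabla_At)=2e\,t$.
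\end{enumerate}

\subsection{Examples}

\emph{The closed Friedmann universe.} Written in Hopf coordinates, this is a class III spacetime, and so it tests the twist terms. It has $\kappa=4$, $\xi=1/r$, $\Sigma=\E=0$ and $P=\dot H+3H^2+2/r^2$. The eigenvalues of the Laplacian on the unit 3-sphere give $k^2+e^2=\ell^2-1$, with $\ell$ a positive integer. Put $\beta=rf$ and $\mathcal O=r^2(\partial_t^2+3H\partial_t)+\ell^2-1$. Equations~(\ref{Mb}) and~(\ref{Mchi}) become
\begin{equation}
\mathcal Of=-2\chi,\qquad \mathcal O\chi=-8\chi-8(\ell^2-1)f .
\end{equation}
The constant matrix on the right has eigenvalues $-4\pm4\ell$. Diagonalising it gives two equations with operator $\partial_t^2+3H\partial_t+[(\ell\mp2)^2-1]/r^2$. These are Lifshitz's equations for tensor modes~\cite{LK}.

\emph{The G\"odel universe.} Its perturbations were studied in~\cite{Silk,BT}, and we can now give the full dispersion relation. In units with $r=\Omega=1$ we have $\kappa=-2$, $\mu+\Lambda=p-\Lambda=1$ and $\E=-\frac23$. The other kinematic scalars vanish.

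Take a full string and amplitudes proportional to $\exp(ik_zz-i\omega t)$, where $z$ is distance along $n^a$ and $\omega k_z\neq0$. Then $e=\omega$. Define
\begin{equation}
W=k^2+k_z^2-\omega^2,\qquad Z=W^2-16k_z^2 .
\end{equation}
Solving Eqs.~(\ref{Ma}), (\ref{Mb}), (\ref{Mpsi}) and~(\ref{Mchi}) in turn gives, up to a common factor,
\begin{gather}
\alpha=k_z^2,\qquad \beta=\omega k_z,\qquad \psi=-\tfrac12\omega k_zW,\qquad \chi=-\tfrac12\omega^2W-2k_z^2,\nonumber\\
16\Phi=\tfrac12\omega^2(Z+4W)-2k_z^2(W-4).
\end{gather}
Equations~(\ref{Dp}) and~(\ref{Dmu}) reduce to
\begin{align}
\Delta p&=2(1+\omega^2)\Phi+(\tfrac12k^2+1)\chi+k_z^2(2\omega^2+k^2),\nonumber\\
\Delta\mu&=2(k^2+k_z^2-7)\Phi+(\tfrac12k^2-3)\chi+k_z^2(2\omega^2-3k^2).
\end{align}
A mode therefore exists if and only if
\begin{multline}\label{disp}
\omega^2(3-\omega^2)Z+4(\omega^2+k_z^2)W+16k_z^2(1+\omega^2)\\
=c_s^2\left\{\left[4k_z^2+\omega^2(7-k^2-k_z^2)\right]Z+4(\omega^2+5k_z^2)W+16k_z^2(1+\omega^2)\right\}.
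\end{multline}

There are two independent checks. First, both sides vanish when $k^2=6\omega-4$ and $k_z^2=\omega^2-2\omega$. This is the residual gauge mode which Eq.~(\ref{resid}) predicts for $\lambda_1=0$. Second, let $k^2+k_z^2\to\infty$ with $\omega$ and $\omega_J^2=c_s^2(k^2+k_z^2)-1$ fixed. Then Eq.~(\ref{disp}) tends to
\begin{equation}
\omega^4-(4+\omega_J^2)\,\omega^2+4\omega_J^2\,\frac{k_z^2}{k^2+k_z^2}=0 ,
\end{equation}
which is Chandrasekhar's relation for a uniformly rotating, self-gravitating Newtonian gas~\cite{Ch}.

\section{Summary}

We have completed the perturbation scheme of~\cite{C} for every LRS barotropic perfect fluid with $\mu+p\ne0$. In the rotating and twisting classes the harmonics must carry a charge under the Killing vector $K^A$, and the axial and polar sectors couple. Even so, five gauge-invariant scalars obeying unconstrained equations describe each generic harmonic. The remaining symmetry-breaking harmonics obey the same system or a smaller one.

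The master equations are coupled in general, as they already are in spherical symmetry, and we do not claim that they can be decoupled further. In class I, which may contain closed timelike curves, our statements concern modes and not an initial value problem. The curvature formulae~(\ref{RAB})--(\ref{P}) do not use the field equations, and so can serve as the starting point for other kinds of matter.

\appendix

\section{Curvature}\label{curv}

Define $S_{Aij}=\frac12\partial_AN_{ij}+K_A\epsilon_{ij}$. In this appendix, sheet indices on $S$ and $L$ are raised with $N_{ij}$. The Koszul formula for the metric~(\ref{metric}) gives
\begin{align}
\nabla_{e_A}e_B&=\Gamma^C_{AB}e_C-L^i{}_{AB}e_i, &
\nabla_{e_A}e_i&=L_{iA}{}^Be_B+S_{Ai}{}^je_j,\nonumber\\
\nabla_{e_i}e_A&=\nabla_{e_A}e_i+(\partial_AB^C_i)e_C, &
\nabla_{e_i}e_j&=\Gamma^l_{ij}e_l-S^A{}_{ij}e_A .
\end{align}
Here $\Gamma^l_{ij}$ is the Christoffel symbol of $N_{ij}$, with $e_i$ in place of $\partial_i$. We use it to extend $\D_i$ to sheet indices, and write $\mathcal R_{lij}{}^m$ for the usual curvature expression built from it.

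We drop terms quadratic in $L_{iAB}$. Then $[R(e_C,e_A)e_B]^D$ is the curvature of $\gamma_{AB}$, and
\begin{align}
[R(e_i,e_A)e_B]^j&=-\D_iL^j{}_{AB}-\nabla_AS_{Bi}{}^j-S_{Bi}{}^lS_{Al}{}^j,\label{c1}\\
[R(e_B,e_A)e_i]^C&=\nabla_BL_{iA}{}^C+S_{Ai}{}^jL_{jB}{}^C-(A\leftrightarrow B),\label{c2}\\
[R(e_j,e_i)e_A]^l&=\left\{\D_jS_{Ai}{}^l+L_{iA}{}^CS_{Cj}{}^l-(i\leftrightarrow j)\right\}-2\epsilon_{ji}K^CL^l{}_{CA},\label{c3}\\
[R(e_l,e_i)e_j]^m&=\mathcal R_{lij}{}^m-S^A{}_{ij}S_{Al}{}^m+S^A{}_{lj}S_{Ai}{}^m+2\epsilon_{li}K^AS_{Aj}{}^m .\label{c4}
\end{align}

If $N_{ij}=r^2q_{ij}$, then $S_{Ai}{}^j=v_A\delta_i^j+J_A\epsilon_i{}^j$. The sheet trace of~(\ref{c1}) gives Eq.~(\ref{RAB}). Adding the traces of~(\ref{c2}) and~(\ref{c3}) gives Eq.~(\ref{RAi}), because the terms $v^BL_{iAB}$ and $J^BL_{iAB}$ cancel.

For any $N_{ij}$, Eqs.~(\ref{c1}) and~(\ref{c4}) show that $R_{ij}$ is the symmetric part of
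\begin{equation}\label{c5}
\mathcal R_{lij}{}^l-\D_iL_j-N_{jl}\nabla^AS_{Ai}{}^l-2v^AS_{Aij}+2\epsilon_{li}K^AS_{Aj}{}^l .
\end{equation}
When $N_{ij}=r^2q_{ij}$, the first term contributes $(\kappa-D^l\D_l\ln r)q_{ij}$. This gives Eqs.~(\ref{Rij}) and~(\ref{P}).

Finally, suppose the only perturbation is $t_{++}=tQ_2$. The first term of~(\ref{c5}) changes by $\frac14(\bar\eth\eth-\eth\bar\eth)t_{++}=(e+\kappa)t_{++}$. The five terms therefore contribute to $R_{++}-PN_{++}$ the amplitudes
\[
et,\qquad 0,\qquad -\tfrac12r^2\Box t+et,\qquad -r^2v^A\nabla_At,\qquad -et .
\]
Their sum is
\begin{equation}\label{tt}
R_{++}-PN_{++}=\left[-\tfrac12\nabla^A(r^2\nabla_At)+et\right]Q_2 .
\end{equation}

\section{Reduction to scalar equations}\label{useful}

The background part of Eqs.~(\ref{efe}) implies
\begin{gather}
\K=\dot\vartheta+\vartheta^2-\hat\A-\A^2=\frac{\kappa}{r^2}+H^2-\tfrac14\phi^2-3(\xi^2-\Omega^2)-\tfrac12(\mu+p),\label{b1}\\
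\hat\phi=\K-P+2\xi^2-\tfrac12\phi^2+2\vartheta H,\qquad \hat H=\tfrac34\phi\Sigma,\label{b2}\\
h^{AB}(\nabla_Av_B+v_Av_B)=\left[\Omega^2+\xi^2-\tfrac12(\mu+p)\right]\eta .\label{b3}
\end{gather}
Comparing~(\ref{b2}) with the propagation equation for $\phi$ in~\cite{C} gives $3\E=P-(\mu+p)-3\K$. On scalars, $\hat{\dot f}-\dot{\hat f}=\vartheta\hat f-\A\dot f$ and $\Box f=-\ddot f-\vartheta\dot f+\hh f+\A\hat f$.

The condition $\nabla_Aw^A=0$ is Eq.~(\ref{Ma}). From Eq.~(\ref{vars}) we find
\begin{gather}
\nabla^Bh_{AB}=(\dot\eta+2\vartheta\eta+\hat\psi+2\A\psi)u_A+(\hat\eta+2\A\eta+\dot\psi+2\vartheta\psi)n_A,\label{divh}\\
m_{uu}=m_{nn}=2(\hat\beta+\vartheta\alpha)=\Upsilon+2\nu,\qquad m_{un}=\dot\beta+\A\alpha-\hat\alpha-\vartheta\beta,\\
\Delta J_A=I_1u_A+I_2n_A,\qquad I_1=\Omega(\eta+2\Phi)+\xi\psi+\frac{k^2\alpha}{2r^2},\qquad I_2=\xi\chi+\Omega\psi+\frac{k^2\beta}{2r^2}.
\end{gather}

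Since $\Lie_wJ_A=m_{AB}J^B-2\nu J_A-r^{-2}\Lie_Kw_A$, we have $n^A\Lie_wJ_A=\Xi$. Hence $X_n=0$ is Eq.~(\ref{Mpsi}).

Next, $\nabla^Bm_{AB}=\Box w_A+\K w_A$, and
\begin{equation}
n^A\Box w_A=\Box\beta-2\A\dot\alpha+2\vartheta\hat\alpha+(\hat\vartheta-\dot\A)\alpha+(\vartheta^2-\A^2)\beta .
\end{equation}
With Eqs.~(\ref{Ma}) and~(\ref{b2}), the equation $2Y_n=0$ becomes Eq.~(\ref{Mb}).

For the last two equations we need
\begin{align}
\G_{nn}={}&-2\hh\Phi+2\vartheta\dot\Phi-2\phi\hat\Phi+H(\dot\eta+2\hat\psi+4\vartheta\eta+2\A\psi)+\tfrac12\phi(\hat\eta+2\vartheta\psi)\nonumber\\
&+4\xi I_2+r^{-2}\left(\tfrac12k^2\eta-ie\,m_{nn}\right),\\
\G_{uu}={}&-2\ddot\Phi+2\A\hat\Phi-4H\dot\Phi-H(\dot\eta+2\A\psi)-\tfrac12\phi(\hat\eta+2\dot\psi+4\A\eta+2\vartheta\psi)\nonumber\\
&-4\Omega I_1+r^{-2}\left(\tfrac12k^2\eta-ie\,m_{nn}\right).
\end{align}
Using Eqs.~(\ref{Mpsi}), (\ref{b3}) and~(\ref{divh}), we also find
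\begin{align}
\Delta\K={}&-\tfrac12\Box\chi+\ddot\Phi+\vartheta\dot\Phi+\hh\Phi+\A\hat\Phi+\vartheta\dot\eta-\A\hat\eta+\K\eta\nonumber\\
&+\A\dot\psi-\vartheta\hat\psi+(\dot\A-\hat\vartheta)\psi-2(\hat\Xi+\A\Xi),\\
\Delta P={}&\ddot\Phi-\hh\Phi+(\vartheta+4H)\dot\Phi-(\A+\phi)\hat\Phi+H\left[\dot\eta+2\vartheta\eta+\hat\psi+(2\A+\phi)\psi\right]-\phi\,\Xi\nonumber\\
&+\left[H^2+\tfrac14\phi^2+3\Omega^2+3\xi^2-\tfrac12(\mu+p)\right]\eta-4(\Omega I_1+\xi I_2)\nonumber\\
&+r^{-2}\left[(k^2-2\kappa)\Phi-2ie\nu\right].
\end{align}
By Eqs.~(\ref{F}) and~(\ref{fluid}),
\begin{gather}
F_{nn}=\G_{nn}+(\K-P)\eta+\Delta\K-\Delta P,\\
\Delta\mu,\ \Delta p=\tfrac12(\G_{uu}+\G_{nn})+\left[\K-P+\tfrac12(\mu+p)\right]\eta\pm\Delta P ,
\end{gather}
with the upper sign for $\Delta\mu$. We substitute the expressions above, eliminate $\dot\psi$ with Eq.~(\ref{Mpsi}), and use Eq.~(\ref{b1}) and $\Omega\xi=0$. All second derivatives of $\Phi$ cancel in $F_{nn}$, and $2F_{nn}=0$ is Eq.~(\ref{Mchi}). The second line gives Eqs.~(\ref{Dp}) and~(\ref{Dmu}).

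\end{document}
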